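# Stability thresholds of chiral currents in Bose-Einstein condensates with current-density interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary solitons of a ring condensate with current-density interactions are known in closed form, but their stability has only been tested numerically at selected parameters. We treat the problem analytically for arbitrary coupling $\nu=\kappa n_0R$. Every state with one bright soliton is nonlinearly stable, and an explicit criterion separates stable from unstable dark solitons. All one-soliton states are stable if and only if $\nu\le2+\sqrt3$. States with several dark solitons can decay at positive velocity for every $\nu>0$. Trains of bright solitons are linearly stable in explicit windows that recur at arbitrarily large negative velocities. The decay of chiral currents is therefore not governed by a unidirectional velocity threshold.

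## I. INTRODUCTION

A one-dimensional Bose gas coupled to a density-dependent gauge field obeys a Gross-Pitaevskii equation whose mean field is proportional to the current [1,2]. This chiral theory has been realized with ultracold atoms [3], and an implementation in a ring has been proposed [4]. On the infinite line its bright solitons are linearly stable [5], although their collisions are inelastic [6].

Arazo, Delgado, Guilleumas, Mayol, and Muñoz Mateo [7] obtained the stationary states in a rotating ring, extending the elliptic solutions known for contact interactions [8]. They tested states with one and two solitons numerically at $\nu=\kappa n_0R=1/2$, where $\kappa$ is the interaction strength, $n_0$ the mean density, and $R$ the radius. They concluded that currents with positive velocity are stable, and that decay requires crossing a negative velocity threshold. They also saw a bright-soliton branch detach from the plane waves, but did not locate the threshold for this effect. Related work has covered lattices and spinor condensates [9], and ground states with an added contact attraction [10]. To our knowledge, there is no analytical stability theory for the solitons of Ref. [7].

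Here we develop such a theory. Our main result is that all one-soliton states are stable exactly when $\nu\le2+\sqrt3$. This proves the one-soliton findings of Ref. [7] at the nonlinear level and shows where they cease to hold. We also find the detachment threshold, and we determine the stability of fast bright trains with any number of solitons.

The general tools are known. We use the energy-momentum method [11], which gives a momentum-slope criterion for dark solitons [12], together with the continuation argument of Gallay and Hărăguş [13] and an instability index formula [14]. The treatment of trains follows the idea that distant solitons interact through their tails [15].

Section II introduces the model. Section III classifies the stationary states and establishes their stability, and Sec. IV summarizes the results. The longer derivations are in the appendices.

## II. THEORETICAL MODEL

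We set $\hbar=M=R=1$, where $M$ is the atomic mass, and take $\kappa>0$. The other sign follows by reflection. In a frame rotating at rate $\Omega$,

$$i\partial_t\psi=\tfrac12(-i\partial_x-\Omega)^2\psi+\kappa J\psi,\qquad J={\rm Im}(\psi^*\partial_x\psi),\tag{1}$$

with $\psi$ of period $2\pi$. We write $n=|\psi|^2$, $N=\oint n\,dx=2\pi n_0$, and $\nu=\kappa n_0$. Angle brackets denote spatial averages.

In the laboratory frame, the potential $\kappa J$ delivers the power $-\kappa\oint J\partial_xJ\,dx=0$. It exerts the force $-\kappa\oint n\,\partial_xJ\,dx=\frac\kappa2\frac{d}{dt}\oint n^2dx$. Hence $N$ is conserved together with

$$P=\oint\Big(J-\frac\kappa2n^2\Big)dx,\qquad F=\frac12\oint|\partial_x\psi|^2dx-\Omega P+\frac{\Omega^2}{2}N.\tag{2}$$

For a stationary state $\psi=e^{i\Omega x-i\mu t}\chi(x)$, the current $\mathcal J={\rm Im}(\chi^*\chi')$ is constant, and

$$-\tfrac12\chi''+g|\chi|^2\chi=\tilde\mu\chi,\qquad \chi(x+2\pi)=e^{-2\pi i\Omega}\chi(x),\tag{3}$$

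with $g=\kappa\Omega$ and $\tilde\mu=\mu-\kappa\mathcal J$. These states are the critical points of $F-\tilde\mu N$. A *$j$-soliton state* has $\Omega\neq0$ and a density of least period $2\pi/j$. It is dark for $\Omega>0$ and bright for $\Omega<0$. States related by a translation or a global phase are identified.

A state is *linearly unstable* if it has an exponentially growing Bogoliubov mode, and *linearly stable* otherwise. It is *nonlinearly stable* if smooth solutions that start sufficiently close to it in the $H^1$ norm stay arbitrarily close, up to translation and phase, for as long as they exist.

The plane wave $\sqrt{n_0}\,e^{iqx}$, with $q\in\mathbb Z$, has the excitation frequencies [7]

$$\omega_l=l\Big[q+\frac\nu2-\Omega\pm\frac12\sqrt{\nu^2+4q\nu+l^2}\Big],\qquad l\in\mathbb Z.$$

It is therefore linearly unstable on the ring exactly when $\nu^2+4q\nu+1<0$. Its mode $l=j$ is static at the rotation rates

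$$\Omega^\pm_{q,j}=q+\frac\nu2\pm\frac12\sqrt{\nu^2+4q\nu+j^2}.\tag{4}$$

These are the roots of $(\Omega-q)^2=\nu\Omega+j^2/4$, and their product is $q^2-j^2/4$.

## III. GENERAL CURRENT-CARRYING STATES

### A. General solutions

We begin with $j=1$ and define $G=gn_0=\nu\Omega$ and $u=-\mathcal J/n_0$. The first integral of Eq. (3), written for $\rho=gn$, is

$$\rho'^2=4\big(\rho^3-2\tilde\mu\rho^2+{\rm const}\times\rho-G^2u^2\big).$$

Its solutions of least period $2\pi$ are $\rho=G+y$, where $y=c-(a+c)\,{\rm dn}^2(Kx/\pi,m)$ has zero mean and

$$a=\frac{K(K-E)}{\pi^2},\qquad b=\frac{K[E-(1-m)K]}{\pi^2},\qquad c=\frac{KE}{\pi^2}.\tag{5}$$

Here $K$ and $E$ are the complete elliptic integrals with parameter $0<m<1$. The cubic has the roots $G-a$, $G+b$, and $G+c$, so that

$$2\tilde\mu=3G+b+c-a,\qquad G^2u^2=(G-a)(G+b)(G+c).\tag{6}$$

Since $n\ge0$ and $u$ is real, the solutions form two smooth connected surfaces in the variables $(m,G,u)$. The dark surface has $G\ge a$, and the bright surface has $-c\le G\le-b$.

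Two further functions of $m$ will be needed. They are the variance $\sigma=\langle y^2\rangle$ and a quantity $w$, given by

$$3\sigma=ab+ac-bc=\frac{2abc}{w}.\tag{7}$$

Let $k$ be the Bloch number, defined by $\chi(x+2\pi)=e^{-2\pi ik}\chi(x)$. Appendix A proves that $w>c>1/4$ and that, on both surfaces,

$$dG-2u\,dk=\Big(\frac1G+\frac1w\Big)d\sigma,\tag{8}$$

$$du=(1+\alpha)\,dk-\frac{u}{G^2}\,d\sigma,\qquad \alpha=\frac{3\sigma(G+w)}{G^3}.\tag{9}$$

It also shows that $(G,k)$ are smooth coordinates, with exactly one solution at each point of the regions

$$\begin{aligned}&\text{dark:}&&G>0,\quad 1-\sqrt{G+1/4}<k<\sqrt{G+1/4},\\ &\text{bright:}&&G<0,\quad -1/2<k\le1/2,\quad k^2>G+1/4.\end{aligned}\tag{10}$$

The boundaries of these regions are the bifurcation lines familiar from contact interactions [8].

The chiral ring imposes $G=\nu\Omega$ and $k=\Omega-q$ with $q\in\mathbb Z$. Equations (4) and (10) then give the complete list of one-soliton states.

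1. For each $q\ge0$, a dark branch occupies $\Omega^-_{q+1,1}<\Omega<\Omega^+_{q,1}$. It joins the plane waves $q+1$ and $q$.
2. For each $q<0$, a dark branch exists only when $\nu>2|q|+\sqrt{4q^2-1}$. It occupies the positive interval $\Omega^-_{q,1}<\Omega<\Omega^+_{q,1}$. Both of its ends lie on the same plane wave $q$, so we call it a *loop*. The first loop appears above $\nu=2+\sqrt3$.
3. There is one bright state for each $\Omega<\Omega^-_{0,1}$ outside the gaps $[\Omega^-_{q,1},\Omega^+_{q,1}]$, $q<0$. The gap $q$ is present when $\nu\le2|q|-\sqrt{4q^2-1}$.

After rescaling $x$ by $j$, the $j$-soliton states are given by Eq. (10) with $G=\nu\Omega/j^2$ and $k=(\Omega-q)/j$. The bright family born at the plane wave $q=0$ involves only multiples $q$ of $j$, and its last gap to close is $q=-j$. *This family extends to $\Omega=-\infty$ without meeting another plane wave if and only if*

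$$\nu>j\,(2-\sqrt3).\tag{11}$$

### B. Case study

The coupling $\nu=1/2$ used in Ref. [7] lies between the thresholds (11) for $j=1$ and $j=2$, which are $0.268$ and $0.536$. This explains why only the one-soliton branch was seen to detach. The two-soliton branch reaches the plane wave $q=-2$ at $\Omega=-3/2$. Equation (10) shows that the family resumes at $\Omega=-2$ and then continues to $-\infty$.

There are no loops at this coupling. A simple example occurs at $\nu=4$, where the plane wave $q=-1$ carries a loop over $1/2<\Omega<3/2$.

### C. Dynamical stability

We perturb $\chi\to\chi+\zeta$ and treat $\zeta$ as a real two-component field with the product $(\zeta_1,\zeta_2)={\rm Re}\oint\zeta_1^*\zeta_2\,dx$. This space is complexified when we look for eigenvalues. The linearized equation is $i\partial_t\zeta=\mathcal H\zeta+\kappa\chi\,\delta\mathcal J$, where

$$\mathcal H\zeta=-\tfrac12\zeta''+(gn-\tilde\mu)\zeta+2g\chi\,{\rm Re}(\chi^*\zeta)$$

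gives the second variation of $F-\tilde\mu N$.

Let $\partial_x^{-1}$ be the zero-mean antiderivative of the zero-mean part of a function. The continuity equation gives $\delta\mathcal J=\langle\delta\mathcal J\rangle-\partial_x^{-1}\partial_t\delta n$, and the average only drives the global phase. Up to a multiple of $i\chi$, the modes $e^{\lambda t}\zeta$ with $\lambda\ne0$ are thus the solutions of

$$\mathcal H\zeta=\lambda\mathcal S\zeta,\qquad \mathcal S\zeta=i\zeta+2\kappa\chi\,\partial_x^{-1}{\rm Re}(\chi^*\zeta).\tag{12}$$

The correspondence works both ways, because Eq. (12) also implies the continuity equation. The operator $\mathcal S$ is bounded and skew. It is invertible because $(-i\mathcal S-1)^2=0$.

Appendix B shows that, for one-soliton states, $\ker\mathcal H$ is spanned by the symmetry modes $i\chi$ and $\chi'$. On the subspace $\delta N=0$, the form $(\zeta,\mathcal H\zeta)$ has no other null directions. There it has no negative direction for bright states and exactly one for dark states.

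Since $\mathcal S(i\chi)=-\chi$ and $\mathcal S\chi'=i\chi'+\kappa(n-n_0)\chi$, we have

$$V\equiv(\mathcal S\ker\mathcal H)^\perp=\{\zeta:\ \delta N=\delta P=0\}.$$

We use two standard facts about this subspace.

First, suppose that $\mathcal H$ is positive on $V$ apart from the symmetry modes. Let $N_*$ and $P_*$ be the values at the stationary state. For large $A$, the conserved functional

$$F-\tilde\mu N+A\big[(N-N_*)^2+(P-P_*)^2\big]$$

has a coercive second variation transverse to the symmetry orbit. The state is then nonlinearly stable [11].

Second, let $\mathcal H$ be self-adjoint and bounded below with compact resolvent, and let $\mathcal S$ be bounded, skew, and invertible, both acting on a real space. If the null space of the form $\mathcal H|_V$ equals $\ker\mathcal H$, then [14]

$$\mathsf N_r+2\mathsf N_c+2\mathsf N_i={\rm ind}\,\mathcal H|_V.\tag{13}$$

Here "ind" counts negative directions. The numbers $\mathsf N_r$ and $\mathsf N_c$ count, with multiplicity, the eigenvalues $\lambda$ on the positive real axis and in the open first quadrant. The number $\mathsf N_i$ counts the negative directions of $\mathcal H$ on the generalized eigenspaces of the positive imaginary axis.

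The first fact shows at once that *every state with one bright soliton is nonlinearly stable, for all $\nu$ and $\Omega$.*

For a dark state, differentiate the stationary equation along its branch at fixed $N$. The tangent $Y=e^{-i\Omega x}\partial_\Omega(e^{i\Omega x}\chi)$ has $\delta N=0$, and $2(\mathcal HY,\zeta)=\delta P(\zeta)$ whenever $\delta N(\zeta)=0$. Thus $V$ is the $\mathcal H$-orthogonal complement of $Y$ within $\delta N=0$, and $2(Y,\mathcal HY)=dP/d\Omega$. If $dP/d\Omega<0$, the form is positive on $V$ apart from the symmetry modes. If $dP/d\Omega>0$, its index on $V$ is one, and Eq. (13) forces $\mathsf N_r=1$.

The slope can be evaluated exactly. Equation (2) gives

$$\frac PN=\Omega-u-\frac\nu2\Big(1+\frac{\sigma}{G^2}\Big).$$

Along a branch, $dk=d\Omega$ and $dG=\nu\,d\Omega$, so Eq. (8) yields $d\sigma/d\Omega=Gw(\nu-2u)/(G+w)$. Equation (9) then gives $dP/d\Omega=-N\sigma\Delta/G^3$, with

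$$\Delta=3(G+w)+\Theta\,(\nu-2u)^2-\nu^2,\qquad \Theta=\frac{wG^2}{2\sigma(G+w)}.\tag{14}$$

*A state with one dark soliton is nonlinearly stable if $\Delta>0$. It has a real positive growth rate if $\Delta<0$.*

Appendix C proves that $\Delta>0$ on the whole branch $q=0$ for $\nu\le4$, and on the whole branch $q\ge1$ for $\nu\le12q$.

The loops behave differently. At both ends of a loop $m\to0$, and $P$ tends to the same value $N(q-\nu/2)$. In these limits $\sigma\to0$ and $(\nu-2u)^2\to\nu^2+4q\nu+1>0$, so $\Delta\to+\infty$. The momentum therefore decreases near both ends. To return to its initial value, it must increase on an open interval, and there $\Delta<0$. Hence every loop contains unstable states.

Since $2+\sqrt3<4$, the list in Sec. III A now gives our main result.

*For $\nu\le2+\sqrt3$, every one-soliton state is nonlinearly stable, whatever its rotation rate and winding. For every $\nu>2+\sqrt3$, there is an open interval of positive rotation rates with linearly unstable one-soliton states.*

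At stronger coupling the instability also reaches the branches $q\ge0$. Their black solitons have $u=0$, $\Omega=q+1/2$, and $a=\nu\Omega$. As $a\to\infty$, Eqs. (5) and (7) give $b\sim c\sim w\sim\sqrt a/\pi$. Then $\Theta\to3/4$, and

$$\frac{\Delta}{\nu^2}=\frac{3\Omega}{\nu}\,[1+o(1)]-\frac14+o(1).$$

Each of these black solitons is therefore unstable for large $\nu$. The constant 12 in the bound $\nu\le12q$ is optimal as $q\to\infty$.

### D. Soliton trains

*For every $\nu>0$ there are linearly unstable dark trains at positive rotation.* To see this, choose $q<0$ with $\nu^2+4q\nu+1<0$, and take $j>2|q|$. Then $\Omega^+_{q,j}>0$. By Eq. (10), $j$-soliton states exist just below this rate and converge to the plane wave $q$. That plane wave has an isolated unstable eigenvalue, which persists under the small change of $\mathcal H$ and $\mathcal S$. For $\nu=1/2$ one may take $q=-1$ and $j=3$, with $\Omega$ slightly below $(\sqrt{29}-3)/4\approx0.596$.

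For bright trains, let $\Phi=2\pi(q-\Omega)/j$ be the phase step between neighbors, so that $\chi(x+2\pi/j)=e^{i\Phi}\chi(x)$. Define

$$r=\frac{\kappa N}{2j},\qquad B(\Phi)=r\sin\Phi-\Big(1-\frac{r^2}{3}\Big)\cos\Phi .$$

Appendix D proves the following statement.

*Fix $j\ge2$, $\nu>0$, and $\epsilon>0$. For all sufficiently negative $\Omega$, a state with $j$ bright solitons is*

$$\begin{aligned}&\text{linearly stable if}&&B(\Phi)\ge\sqrt{1+r^2/3}+\epsilon,\\ &\text{linearly unstable if}&&B(\Phi)\le\sqrt{1+r^2/3}-\epsilon.\end{aligned}\tag{15}$$

The maximum of $B$ is $(1+r^2/3+r^4/9)^{1/2}$. The stable phases therefore form a window of width $2\arctan\big(r^2/\sqrt{9+3r^2}\big)$, which is open for every $r>0$. Since $\Phi$ is linear in $\Omega$, stability is lost and recovered infinitely often as $\Omega\to-\infty$. For the two-soliton family of Sec. III B, $r=\pi/4$ and the limiting windows are

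$$0.693<|\Omega|\ ({\rm mod}\ 2)<0.811 .$$

These windows are a chiral effect. At $r=0$, where $\mathcal S=i$ as for contact interactions, the window shrinks to the point $\Phi=\pi$. For every $r>0$, sufficiently fast trains with $\Phi=\pi$ are unstable. Sufficiently fast in-phase trains are stable when $r>3$.

## IV. CONCLUSIONS

We have classified the solitonic currents of a chiral ring condensate and found two exact interaction thresholds. The bright branch with $j$ solitons detaches above $\kappa n_0R=j(2-\sqrt3)$. All one-soliton states are nonlinearly stable up to $\kappa n_0R=2+\sqrt3$, and some are unstable at every larger coupling. The sign of the velocity does not decide stability: dark states can decay at positive velocity, and bright trains can be linearly stable at arbitrarily large negative velocity.

We have not decided the marginal states with $\Delta=0$ or the exact edges of the windows (15). A complete stability diagram for several solitons at finite rotation also remains open.

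## APPENDIX A: IDENTITIES FOR THE ELLIPTIC SOLUTIONS

The function $y$ satisfies $y'^2=4(y+a)(y-b)(y-c)$. Averaging $y''$ gives the first equality in Eq. (7). Hence $w>0$ and $2/w=1/b+1/c-1/a$.

Put $C=b+c-a$. The periodic function $e^{ikx}\chi$ is an eigenfunction of $\frac12(-i\partial_x-k)^2+y$ with eigenvalue $\tilde\mu-G=(G+C)/2$. Since $\langle n\,dy\rangle/n_0=d\sigma/2G$, the Hellmann-Feynman identity reads

$$dG+dC=\frac{d\sigma}{G}+2u\,dk.\tag{A1}$$

Apply it on the three curves $u=0$, where $G=e\in\{a,-b,-c\}$, and add the results. Using $\sum e=-C$ and $\sum1/e=-2/w$, we find

$$dC=-\frac{d\sigma}{w},\qquad de=\Big(\frac1e+\frac1w\Big)d\sigma.\tag{A2}$$

Equations (A1) and (A2) prove Eq. (8).

Next, Eqs. (6) and (7) give

$$u^2=G^{-2}\prod_e(G-e)=G+C-\frac{3\sigma}{G}-\frac{3\sigma w}{2G^2}.$$

Differentiate the product logarithmically and insert $d(G-e)=2u\,dk-(G-e)\,d\sigma/(Ge)$. With Eq. (8), this gives

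$$du=\Big(\frac{\partial u^2}{\partial G}\Big)_m dk-\frac{u}{G^2}\,d\sigma,$$

which is Eq. (9). It extends to $u=0$ by continuity.

Because $da/dm>0$, Eq. (A2) implies $d\sigma/dm>0$. Moreover,

$$\frac{dc}{dm}=\frac{E^2-(1-m)K^2}{2\pi^2m(1-m)}>0 .$$

The sign follows by integrating ${\rm dn}(x)\,{\rm dn}(x+K)=\sqrt{1-m}$ and applying the Cauchy-Schwarz inequality. Thus $c>c(0)=1/4$, and Eq. (A2) gives $w>c>b$. It follows that $a$, $b$, and $c$ all increase with $m$, and that $G+w>0$ on both surfaces.

By Eqs. (8) and (9), $dG=dk=0$ now implies $d\sigma=du=0$. Hence $(G,k)$ are local coordinates.

It remains to find their range. At fixed $m$ we have $dk=dG/2u$. The bright interval is the lowest Bloch band of the potential $y$. It runs from $\chi\propto{\rm dn}$, with $G=-c$ and $k=0$, to $\chi\propto{\rm cn}$, with $G=-b$ and $k=\pm1/2$. On the dark surface we continue $k$ from the value $1/2$ at $G=a$, where $\chi\propto{\rm sn}$.

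For $u>0$, integrating $dk=dG/2u$ shows that both $k$ and $u$ tend to $\sqrt{G+1/4}$ as $m\to0$. At fixed $G$, Eq. (8) gives

$$\frac{dk}{d\sigma}=-\frac{G+w}{2uGw}.$$

There are three cases for $u>0$:

- If $G>0$, then $k$ decreases strictly from $\sqrt{G+1/4}$ to $1/2$.
- If $-1/4\le G<0$, then $k$ increases strictly from $\sqrt{G+1/4}$ to $1/2$.
- If $G<-1/4$, then $k$ increases strictly from $0$ to $1/2$.

Reversing $u$ maps $k$ to $1-k$ on the dark surface and to $-k$ on the bright one. This proves Eq. (10), including uniqueness.

## APPENDIX B: SPECTRUM OF THE SECOND VARIATION

We follow the continuation strategy of Ref. [13]. At fixed $g$ and $k$, Eqs. (6), (8), and (A2) give

$$2\frac{d\tilde\mu}{dG}=\frac{2G+3w}{G+w}>0.\tag{B1}$$

Any $\zeta\in\ker\mathcal H$ is the derivative, with respect to initial data, of a family of solutions of the differential equation (3) on the line, at fixed $g$ and $\tilde\mu$. Each member obeys $\chi(x+L)=e^{-i\vartheta}\chi(x)$ for some $L$ and $\vartheta$.

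Since $\zeta$ satisfies the unperturbed boundary condition, $\delta L\,\chi'+i\,\delta\vartheta\,\chi=0$. The density is not constant, so $\delta L=\delta\vartheta=0$. Thus $dk=0$, and Eq. (B1) gives $dG=0$. Because $(G,k)$ are coordinates, $\zeta$ is a combination of $i\chi$ and $\chi'$.

The number of negative eigenvalues of $\mathcal H$ is therefore constant on each surface. We evaluate it at the real states $\chi\propto{\rm sn}$ and $\chi\propto{\rm cn}$. There $\mathcal H={\rm diag}(L_+,L_-)$ acts on antiperiodic functions, with

$$L_+\chi'=0,\qquad L_-\chi=0,\qquad L_+-L_-=2gn .$$

The functions $\chi$ and $\chi'$ have opposite parity and one zero per period. Each is thus the lowest eigenfunction of its parity for its own operator. Since $2gn$ has a fixed sign, the larger operator is nonnegative in both parities. The smaller one has a negative eigenvalue, and the Sturm oscillation theorem shows that it has only one. Hence $\mathcal H$ always has exactly one negative eigenvalue.

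Finally, $\mathcal H\,\partial_{\tilde\mu}\chi=\chi$. By Eq. (B1), the quantity $(\chi,\mathcal H^{-1}\chi)=\frac12\partial N/\partial\tilde\mu$ has the sign of $g$. The constraint $\delta N=0$ therefore removes the negative direction for $g<0$ and keeps it for $g>0$. In neither case does it create a null direction.

## APPENDIX C: SIGN OF THE STABILITY FUNCTION

The definition of $w$ gives

$$\frac1{bc}-\frac1{w^2}-\frac1{aw}=\Big(\frac1b-\frac1w\Big)\Big(\frac1c-\frac1w\Big)>0 .$$

By Eq. (7), this is equivalent to $3\sigma(a+w)<2a^2w$. For $G\ge a$ it follows that

$$\Theta>\frac{3G}{4a}\ge\frac34,\qquad 0<\alpha<\frac{2w}{a}.\tag{C1}$$

Let $p=\Omega-u=q+k-u$. Inserting $\Theta\ge3/4$ and $G=\nu\Omega$ in Eq. (14) gives

$$\Delta\ge3\nu p+3u^2+3w-\frac{\nu^2}{4}.\tag{C2}$$

In particular, $\Delta>0$ whenever $\nu\le12p$.

We now bound $p$. At fixed $m$, Eq. (9) gives $d(k-u)/du=-\alpha/(1+\alpha)$. By Eq. (C1), this lies between $-\beta$ and $0$, where $\beta=2w/(a+2w)$. Since $k=1/2$ at $u=0$,

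$$p\ge q+\tfrac12\quad(u\le0),\qquad p\ge q+\tfrac12-\beta u\quad(u>0).\tag{C3}$$

At fixed $G$ and for $u>0$, Eqs. (8) and (9) show that $k-u$ increases with $\sigma$ from the limiting value $0$. Hence $p>q$.

These bounds settle the branches $q\ge1$ for $\nu\le12q$. They also settle the half $u\le0$ of the branch $q=0$ for $\nu\le6$.

The remaining case is $q=0$, $u>0$, $\nu\le4$. Here $\Omega=k>\max(u,1/2)$. If $\Omega\ge\nu/3$, then $3G\ge\nu^2$ and $\Delta>0$. We may therefore assume $\Omega<\nu/3$, so that $\nu-2u>\nu-2\Omega>0$.

If $\Theta\ge9/8$, the bound $w>1/4$ gives

$$\Delta>3\nu\Omega+\frac34+\frac98(\nu-2\Omega)^2-\nu^2=\frac34+\frac18(\nu-6\Omega)^2>0 .$$

If $\Theta<9/8$, Eq. (C1) gives $a>2G/3>\nu/3$. Consequently

$$3w=\frac{3a\beta}{2(1-\beta)}>\frac{\nu\beta}{2(1-\beta)}.$$

Insert this and Eq. (C3) in Eq. (C2), and minimize over $u$. For $\nu\le4$ the result is

$$\frac\Delta\nu>\frac32+\frac{\beta}{2(1-\beta)}-\frac\nu4(1+3\beta^2)\ge\frac{1-6\beta^2(1-\beta)}{2(1-\beta)} .$$

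The last expression is positive, because $\beta^2(1-\beta)\le4/27$ for $0<\beta<1$.

## APPENDIX D: FAST TRAINS OF BRIGHT SOLITONS

By compactness, it suffices to prove Eq. (15) along sequences $\Omega\to-\infty$ for which $\Phi$ converges modulo $2\pi$.

**Scaling.** The condition $b\le\nu|\Omega|/j^2\le c$ forces $m\to1$ and $K\sim\pi^2\nu|\Omega|/j^2$. Hence $\eta=\sqrt{-2\tilde\mu}\sim jK/\pi$ and $\tilde r=\eta/|\Omega|\to r$. Write $\chi(x)=\eta|g|^{-1/2}X(\eta x)$ and measure $\lambda$ in units of $\eta^2$. The operators become

$$\mathcal H=\tfrac12(1-\partial_x^2)-|X|^2-2X\,{\rm Re}(X^*\,\cdot),\qquad \mathcal S=i+2\tilde rX\,\partial_x^{-1}{\rm Re}(X^*\,\cdot).$$

The peaks lie at $x=lT$, with $T=2\pi\eta/j\to\infty$. The explicit solution shows that $e^{-il\Phi}X(x+lT)\to Q(x)={\rm sech}\,x$. It also shows that $|X|^2\le[1+o(1)]\,{\rm dn}^2(2Kx/T,m)$, which decays exponentially away from the peaks, uniformly in $T$. The operator $\mathcal S$ stays bounded, because the integral kernel of $\partial_x^{-1}$ is uniformly bounded.

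Cut the ring into cells $I_l$ centered on the peaks. Removing the phases $e^{il\Phi}$, regard functions on the ring as elements of $L^2(\mathbb R)^j$. In each cell the potential converges uniformly to that of ${\rm diag}(L_+,L_-)$, where now

$$L_\pm=\tfrac12(1-\partial_x^2)-(2\pm1)Q^2 .$$

This limit has one eigenvalue $-3/2$, the kernel spanned by $Q'$ and $iQ$, and the remaining spectrum $[1/2,\infty)$.

Standard localization then shows that $\mathcal H$ has $j$ eigenvalues tending to $-3/2$ and $2j$ eigenvalues tending to zero, while all others exceed $1/4$. Let $\Pi$ project on the $2j$ small eigenvalues. The inverse $\mathcal R$ of $\mathcal H$ on the complement is uniformly bounded and converges strongly to its counterpart on the line.

**Tails.** Suppose that $v''=(1+U)v$ on $[0,T]$, where $|U|=O(e^{-d(x)})+o(1/T)$ and $d(x)=\min(x,T-x)$. Suppose also that near the two ends $v$ converges to solutions with tails $A_-e^{-x}$ and $A_+e^{x-T}$. Then, at bounded distance from $T/2$,

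$$v=A_-e^{-x}+A_+e^{x-T}+o(e^{-T/2}),\tag{D1}$$

and this formula may be differentiated once.

To prove it, solve the Dirichlet problem on $[x_0,T-x_0]$ by iteration in the norm $\sup e^{d(x)}(|v|+|v'|)$. Since $e^{-|x-x'|-d(x')}\le e^{-d(x)}$, the term containing $U$ has norm $O(e^{-x_0})+o(1)$. Let $T\to\infty$ and then $x_0\to\infty$.

**Matrix elements of $\mathcal S$.** For $z\in\mathbb C$, let $Z_{l,z}$ equal $({\rm Re}\,z)X'+({\rm Im}\,z)\,iX$ on $I_l$ and vanish elsewhere. It solves $\mathcal HZ=0$ inside the cell. Let $\tilde Z$ be $Z$ smoothly cut off within unit distance of the cell edges.

By Eq. (D1), $\mathcal H\tilde Z$ is $O(e^{-T/2})$, and it is supported near those edges. Thus the small eigenvalues are $O(e^{-T/2})$. Moreover, $\Pi\tilde Z=\tilde Z-\mathcal R\mathcal H\tilde Z$, so $e^{T/2}(\Pi\tilde Z-Z)$ is bounded and tends weakly to zero.

The function $\mathcal SZ_{l,i}$ equals $-X$ on $I_l$ and vanishes elsewhere. The function $\mathcal SZ_{l,1}$ equals $iX'+\tilde r(|X|^2-\min|X|^2)X$ on $I_l$, plus a real constant of order $1/T$ times $X$ on the whole ring. All products $(Z_{l,z},\mathcal SZ_{l',z'})$ vanish exactly, because their integrands are derivatives of functions of $|X|^2$. Since the functions $\mathcal SZ$ converge strongly, we obtain

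$$\Pi\mathcal S\Pi=o(e^{-T/2}).\tag{D2}$$

The limits of $\mathcal SZ_{l,1}$ and $\mathcal SZ_{l,i}$ are $iQ'+rQ^3$ and $-Q$. We use the identities

$$L_-(xQ)=-Q',\qquad L_+Q=-2Q^3,\qquad L_+(Q+xQ')=-Q .$$

They show that the matrix $(\mathcal SZ,\mathcal R\mathcal SZ)$ becomes diagonal in $l$. In the basis $z=1,i$, its blocks tend to

$$\mathsf M=\begin{pmatrix}1-\frac23r^2&r\\ r&-1\end{pmatrix}.$$

**Matrix elements of $\mathcal H$.** Let $\zeta$ be a normalized eigenfunction with a small eigenvalue. Along a subsequence, it tends to $({\rm Re}\,z_l)Q'+({\rm Im}\,z_l)\,iQ$ in cell $l$. Between peaks $l$ and $l+1$, Eq. (D1) applies with $A_-=-2z_l^*$ and $A_+=2e^{i\Phi}z_{l+1}$. It applies to $Z_{l,z}$ with both $z_l$ and $z_{l+1}$ replaced by $z$. Green's formula gives

$$\begin{aligned}(Z_{l,z},\mathcal H\zeta)&=-\tfrac12\,{\rm Re}\big[Z^*\zeta'-Z'^*\zeta\big]_{\partial I_l}\\ &=4e^{-T}\,{\rm Re}\big[e^{i\Phi}z\,(z_{l+1}-2z_l+z_{l-1})\big]+o(e^{-T}).\end{aligned}\tag{D3}$$

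The small eigenvalues are therefore $O(e^{-T})$, and Eq. (D3) determines the limit of $e^T\Pi\mathcal H\Pi$.

**Small growth rates.** Put $\lambda=e^{-T/2}\Lambda$ with $\Lambda$ bounded, and let $\zeta_0=\Pi\zeta$. A Neumann series solves the complementary part of Eq. (12) as

$$\zeta=\zeta_0+\lambda\mathcal R\mathcal S\zeta_0+O(\lambda^2).$$

What remains is a matrix equation, analytic in $\Lambda$, that commutes with the shift $l\to l+1$. It splits into sectors in which the pair $({\rm Re}\,z_l,{\rm Im}\,z_l)$ is complexified to $e^{il\xi}\mathbf z$, with $\xi\in2\pi\mathbb Z/j$. By Eqs. (D2) and (D3), the equation multiplied by $e^T$ converges, locally uniformly in $\Lambda$, to

$$\Big[\Lambda^2\mathsf M-16\sin^2\frac\xi2\;\mathsf W\Big]\mathbf z=0,\qquad \mathsf W=\begin{pmatrix}\cos\Phi&-\sin\Phi\\-\sin\Phi&-\cos\Phi\end{pmatrix}.$$

For $\xi\ne0$, the determinant vanishes at $\Lambda^2=16s\sin^2(\xi/2)$, where

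$$\Big(1+\frac{r^2}{3}\Big)s^2+2B(\Phi)\,s+1=0.\tag{D4}$$

By Hurwitz's theorem, each such $\Lambda$ is a limit of true rescaled eigenvalues. If $B<\sqrt{1+r^2/3}$, the roots $s$ are positive or nonreal. Some $\Lambda$ then has a positive real part, which proves instability.

**Exclusion of other instabilities.** If $B>\sqrt{1+r^2/3}$, the roots $s_\pm$ are negative and distinct. Their real eigenvectors $\mathbf z_\pm$ are $\mathsf M$-orthogonal. Since $\det\mathsf M<0$, the numbers $\mathbf z_\pm^T\mathsf M\mathbf z_\pm$ are nonzero and have opposite signs. The corresponding modes satisfy

$$e^T(\zeta,\mathcal H\zeta)\to2|\Lambda|^2\,\mathbf z_\pm^T\mathsf M\mathbf z_\pm\neq0 .$$

A mode with ${\rm Re}\,\lambda\ne0$ has $(\zeta,\mathcal H\zeta)=0$, because $\mathcal S$ is skew. These eigenvalues are therefore exactly imaginary. Each of the $j-1$ sectors $\xi\neq0$ supplies a negative-energy mode with ${\rm Im}\,\lambda>0$, so $\mathsf N_i\ge j-1$.

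Finally we compute the right-hand side of Eq. (13). Since $\det\mathsf W=-1$, Eq. (D3) gives one positive and one negative small eigenvalue in each sector $\xi\ne0$. Together with the $j$ eigenvalues near $-3/2$, this makes $2j-1$ negative eigenvalues. The kernel consists of the two symmetry modes.

The constraints defining $V$ act only in the sector $\xi=0$, which is a rescaled one-soliton problem. By Appendix B, they remove exactly one negative direction and create no null direction. Hence ${\rm ind}\,\mathcal H|_V=2j-2$. Equation (13) now forces $\mathsf N_r=\mathsf N_c=0$, which completes the proof of Eq. (15).
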